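\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{theom}{Theorem}
\renewcommand{\thetheom}{\Alph{theom}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp bandwidth in the Beurling and Malliavin Theorem]{Sharp bandwidth in the Beurling and Malliavin Theorem in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Vasilyev's radial Beurling and Malliavin Theorem in two directions. First, under the same hypotheses, we bound the bandlimited minorant from below, with constants independent of the dimension, and we find the asymptotically exact bandwidth that such a bound requires. For a weight with Lipschitz constant $L$ and logarithmic integral $J$, it is asymptotic to $\sqrt{LJ/\log(L/J)}$ as $J/L\to0$ and to $J/\pi$ as $J/L\to\infty$. Second, we drop radiality and express the critical bandwidth of every Lipschitz weight through integrals along real rational curves. In dimension two and higher this bandwidth can be any positive number. Consequently, some entire quotients of Fourier transforms of compactly supported functions have no multiplier of small type.
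\end{abstract}

\maketitle

\section{Introduction}

Let $\omega:\R^d\to(0,1]$ be continuous. We always write $\Omega=\log(1/\omega)$. A \emph{$\sigma$-minorant} of $\omega$ is a nonzero $f\in L^2(\R^d)$ such that $|f|\le\omega$ and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$ vanishes for $|\xi|>\sigma$. Our starting point is the multiplier theorem of~\cite{BM}.

\begin{theom}[A. Beurling and P. Malliavin]\label{thA}
If $d=1$, $\Omega$ is Lipschitz and $\int_\R\Omega(x)(1+x^2)^{-1}dx<\infty$, then $\omega$ has a $\sigma$-minorant for every $\sigma>0$.
\end{theom}

\begin{rem}
The infimum $\varrho(\omega)\in[0,\infty]$ of those $\sigma$ for which a $\sigma$-minorant exists will be called the \emph{critical bandwidth}. Thus $\omega$ is a Beurling and Malliavin (BM) majorant when $\varrho(\omega)=0$.
\end{rem}

H\"ormander~\cite{Hor68} pointed out that no analogue of the results of~\cite{BM} was known in several variables. The following one is the main result of~\cite{Vas}.

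\begin{theom}[I. Vasilyev]\label{thB}
If $\Omega$ is radial and Lipschitz and $\int_{\R^d}\Omega(x)(1+|x|^2)^{-(d+1)/2}dx<\infty$, then $\omega$ is a BM majorant.
\end{theom}

Bergman~\cite{Ber} gave a short proof of Theorem~\ref{thB} and showed that its integral condition is necessary. Wei~\cite{Wei} described the Lipschitz weights that have radial minorants and sharpened the nonradial corollary of~\cite{Vas}. Cohen~\cite{Coh} found a sufficient condition that does not reduce to the radial case, assuming bounds on three derivatives of $\Omega$.

Two matters are left open in~\cite{Vas}. One is the treatment of general weights. The other is the size of the minorant: as stressed there, Theorems~\ref{thA} and~\ref{thB} come with no lower bound for $f$. The explicit bounds in~\cite{JZ,HS} and in~\cite[Proposition~1]{Vas} assume that the Hilbert transform of $\Omega$ has a small derivative. The bounds in~\cite{BD,Coh} concern minorants of a small power of $\omega$.

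Our first result settles the second matter. For a radial function $\Omega\ge0$ (an even one if $d=1$) and $a\ge0$, put
$$J(\Omega):=\int_\R\frac{\Omega(te_1)}{t^2}\,dt,\qquad \Omega_a:=(\Omega-a)_+ .$$
For Lipschitz $\Omega$, the integral condition of Theorem~\ref{thB} says exactly that $J(\Omega_a)\to0$ as $a\to\infty$.

\begin{theorem}\label{th1}
There are a function $S:(0,\infty)\to(0,\infty)$ and absolute constants $c,C>0$ such that the following holds for all $d\ge1$ and $L,\lambda>0$, with $\tau:=LS(\lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\Omega$ be radial and $L$-Lipschitz, and let $J(\Omega_a)\le\lambda L$. For every $\sigma>\tau$, the weight $\omega$ has a radial $\sigma$-minorant $f$ in the Schwartz class with
$$|f(0)|\ge c\Bigl(\frac{\sigma-\tau}{L+\sigma}\Bigr)^4e^{-a}.$$
\item If $\sigma<\tau$ and $\varepsilon>0$, then there is a radial $L$-Lipschitz $\Omega$ with $J(\Omega)\le\lambda L$ such that every $\sigma$-minorant of $\omega$ satisfies $|f(0)|\le\varepsilon$.
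\item For all $\lambda$ we have $\lambda/\pi\le S(\lambda)\le\lambda/\pi+C\sqrt\lambda$. As $\lambda\to0$,
$$S(\lambda)=\sqrt{\frac{\lambda}{\log(1/\lambda)}}\,\Bigl(1+O\Bigl(\frac{\log\log(1/\lambda)}{\log(1/\lambda)}\Bigr)\Bigr).$$
\end{enumerate}
\end{theorem}

Thus, for fixed $\varepsilon>0$ and small $\sigma/L$, the condition
$$J(\Omega_a)\le(2-\varepsilon)\frac{\sigma^2}{L}\log\frac L\sigma$$
yields a $\sigma$-minorant with $|f(0)|\ge c_\varepsilon(\sigma/L)^4e^{-a}$. With $2+\varepsilon$ in place of $2-\varepsilon$, no lower bound in terms of $a,L,\sigma$ is possible. Theorem~\ref{th1} implies Theorems~\ref{thA} and~\ref{thB}, and its proof uses neither.

\bigskip
For general weights we replace lines by real rational curves.

\begin{defin}
For a continuous $\Omega\ge0$ on $\R^d$, let $\cN(\Omega)\in[0,\infty]$ be the least $\sigma$ such that
\begin{equation}\label{curves}
\int_\R\Omega\Bigl(\sum_{k=1}^n\frac{v_k}{t-t_k}\Bigr)dt\le\pi\sigma\sum_{k=1}^n|v_k|
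\end{equation}
for all $n\ge1$, $v_k\in\R^d$ and $t_k\in\R$.
\end{defin}

For $n=1$ the left side is $\int_\R\Omega(sv_1)s^{-2}ds$, a logarithmic integral along a line.

\begin{theorem}\label{th2}
For every $L$-Lipschitz $\Omega\ge0$ on $\R^d$,
$$\varrho(\omega)=\lim_{a\to\infty}\cN(\Omega_a).$$
In particular, $\omega$ is a BM majorant if and only if this limit is zero. Moreover, if $\cN(\Omega_a)\le\tau<\sigma$, then $\omega$ has a $\sigma$-minorant $f$ in the Schwartz class with
\begin{equation}\label{lower}
|f(0)|\ge c_d\Bigl(\frac{\sigma-\tau}{L+\sigma}\Bigr)^{d+3}e^{-a}.
\end{equation}
\end{theorem}

For Lipschitz weights on the line, and for radial ones, $\varrho(\omega)$ is either $0$ or $\infty$. This suggests a BM theorem with no integral condition at all: \emph{if a Lipschitz weight has one bandlimited minorant, then it is a BM majorant}. That statement is false.

\begin{theorem}\label{th3}
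Let $d\ge2$ and $0<r<\infty$. There is a smooth $\Omega\ge0$ on $\R^d$ such that $\nabla\Omega(x)\to0$ as $|x|\to\infty$ and $\varrho(\omega)=r$.
\end{theorem}

By~\cite{BM}, an entire function of one variable that is a quotient of Fourier transforms of compactly supported measures has such a representation with a denominator of arbitrarily small support. Theorem~\ref{th3} shows that this result has no analogue in several variables.

\begin{prop}\label{pr1}
Let $d\ge2$. There is an entire function $F=\widehat{\varphi_1}/\widehat{\varphi_2}$, with $\varphi_1,\varphi_2\in C_c^\infty(\R^d)$, such that $F\widehat\mu$ is not polynomially bounded on $\R^d$ for any nonzero distribution $\mu$ supported in a ball of radius one.
\end{prop}

The proofs and their sources are as follows.
\begin{enumerate}
\item[---] Theorem~\ref{th2} is a duality statement. The reduction of multiplier problems to (pluri)subharmonic envelopes and Jensen measures goes back to Koosis~\cite{Koo2,KooL} and Khabibullin~\cite{Kha92,Kha95}. The $\bar\partial$ step is as in~\cite{Coh}, where it is credited to Bourgain. What we add is that the curves in~\eqref{curves} suffice.
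\item[---] For Theorem~\ref{th1} we use Koosis's extremal function and an energy identity of the kind used in~\cite{KooL,KP}. The logarithm and the exact constant come from a length--area estimate of the energy term. Periodic trains of tents show that the result is optimal.
\item[---] For Theorem~\ref{th3} we place bumps at many angular scales beside a ray. A function of large type can treat the scales separately. A function of small type feels all of them on the ray.
\end{enumerate}

Two questions remain open. We have not found $S$ exactly; a formal computation with periodic weights, which we have not justified, suggests that its inverse is $\sigma\mapsto4\int_0^\sigma(\sigma-s)\log\coth(\pi s/2)\,ds$. Also, Theorem~\ref{th2} involves curves of all degrees, and we do not know a simpler test that applies to every Lipschitz weight.

Section~2 collects the tools. Theorems~\ref{th2}, \ref{th1} and~\ref{th3} are proved in Sections~3, 4 and~5 respectively, and Proposition~\ref{pr1} in the Appendix.

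\section{Preliminaries}

We write $z=x+iy\in\CC^d$ and $z\cdot w=\sum z_jw_j$. The upper half-plane is $\CC_+$, and ``psh'' means plurisubharmonic. The constants $c,C$ may change from line to line. In Section~4 they are absolute.

The functional $\cN$ is monotone and positively homogeneous, it commutes with increasing limits, and $\cN(\Omega(\cdot/R))=\cN(\Omega)/R$. If $\cN(\Omega)<\infty$, then $\Omega(0)=0$.

For a lower semicontinuous $\Omega\ge0$ put, as in~\cite{Coh},
$$\cP\Omega(x+iy):=\frac1\pi\int_\R\Omega(x+sy)\frac{ds}{1+s^2}\in[0,\infty].$$
By Fatou's lemma, $\cP\Omega$ is lower semicontinuous. For $d=1$ it is the Poisson integral. If $u$ is psh on $\CC^d$, $u\le\sigma|y|+C$, and $u\le-\Omega$ on $\R^d$, then
\begin{equation}\label{poisson}
u(z)\le\sigma|y|-\cP\Omega(z).
\end{equation}
This is the Poisson inequality at $\zeta=i$ for the function $u(x+\zeta y)-\sigma|y|\Im\zeta$, which is subharmonic and bounded above in $\CC_+$. It applies to $u=\log|f|$ for every $\sigma$-minorant $f$.

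Since $2(\Im\sqrt w)^2=|w|-\Re w$, we have
\begin{equation}\label{lift}
|\Im\sqrt{z\cdot z}\,|\le|y|.
\end{equation}

We shall use the following compactness principle.
\begin{enumerate}
\item[(K)] Let $u_j\le\phi_j$, where the $u_j$ are subharmonic in $\CC$, $u_j(0)\to0$, and $\phi_j$ converges locally uniformly to a continuous $\phi$. Then there is a subharmonic $u\le\phi$ with $u(0)\ge0$.
\end{enumerate}
Indeed, take the upper semicontinuous regularization of $\limsup u_j$.

For a real $\psi\in L^2(\R)$, the Dirichlet integral of $\cP\psi$ over $\CC_+$ equals
$$\cE(\psi):=\frac1{2\pi}\iint_{\R^2}\Bigl(\frac{\psi(x)-\psi(t)}{x-t}\Bigr)^2dx\,dt .$$
Suppose that $h,h'\in L^2(\R)$, that $H$ is holomorphic in $\CC_+$ with $\Im H=\cP h$, and that $\cE(\psi)<\infty$. Then Plancherel's theorem gives
\begin{equation}\label{green}
-\int_\R\psi\,(\Re H)'\,dx=\iint_{\CC_+}\nabla\cP\psi\cdot\nabla\cP h .
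\end{equation}

Besides the Paley--Wiener--Schwartz theorem, we need three results from several complex variables.
\begin{enumerate}
\item[(P)] (Poletsky~\cite{Pol}.) Let $\phi:\CC^d\to[-\infty,\infty)$ be upper semicontinuous. Let $u(z)$ be the infimum of $\frac1{2\pi}\int_0^{2\pi}\phi(Z(e^{it}))\,dt$ over the maps $Z$ holomorphic near the closed unit disc with $Z(0)=z$. Then $u\le\phi$, and $u$ is psh or identically $-\infty$.
\item[(OT)] (Ohsawa and Takegoshi~\cite{OT}.) If $u$ is psh in the unit ball $B\subset\CC^d$ and $u(0)=0$, then there is a holomorphic $g_0$ with $g_0(0)=1$ and $\int_B|g_0|^2e^{-2u}\le C_d$.
\item[(H)] (H\"ormander~\cite[Theorem~4.4.2]{HorB}.) If $\varphi$ is psh on $\CC^d$ and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$, then $\bar\partial v=\alpha$ has a solution with $\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}$.
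\end{enumerate}

\section{General majorant theorem in several dimensions}

We first express $\cN$ in terms of psh functions.

\begin{lemma}\label{dual}
Let $\Omega\ge0$ be Lipschitz. Then $\cN(\Omega)\le\sigma$ if and only if there is a psh function $u$ on $\CC^d$ with
$$u(0)=0,\qquad u\le\sigma|y|,\qquad u\le-\Omega\ \text{ on }\R^d.$$
\end{lemma}

\begin{proof}
Suppose that $u$ exists, and let $\gamma(\zeta)=\sum v_k/(\zeta-t_k)$. Let $\varphi$ be continuous, compactly supported away from the poles, and such that $0\le\varphi\le\Omega\circ\gamma$. Since $|\Im\gamma(\zeta)|\le|\Im\zeta|\sum|v_k||\zeta-t_k|^{-2}$, the Poisson inequality in each half-plane gives
$$u(\gamma(\zeta))\le|\Im\zeta|\Bigl(\sigma\sum_k\frac{|v_k|}{|\zeta-t_k|^2}-\frac1\pi\int_\R\frac{\varphi(t)\,dt}{|\zeta-t|^2}\Bigr).$$
The function $u\circ\gamma$ is subharmonic near $\infty$ and vanishes at $\infty$. Its means over large circles are therefore nonnegative. Hence $\int\varphi\le\pi\sigma\sum|v_k|$, and~\eqref{curves} follows.

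Conversely, let $\cN(\Omega)\le\sigma$ and apply (P) to $\phi=\sigma|y|-\cP\Omega$. Since $\phi=-\Omega$ on $\R^d$, we only need $u(0)\ge0$. By upper semicontinuity it is enough to consider polynomial maps $Z$ with $Z(0)=0$. Writing $Z(e^{it})=X(t)+iY(t)$, we must prove that
\begin{equation}\label{disc}
\int_0^{2\pi}\cP\Omega(X+iY)\,dt\le\sigma\int_0^{2\pi}|Y|\,dt .
\end{equation}
Let $N>\deg Z$ and $t_k=2\pi k/N$. For $0<m<N$,
$$\frac1N\sum_{k=0}^{N-1}e^{imt_k}\cot\frac{t-t_k}2=e^{imt}\Bigl(\cot\frac{Nt}2-i\Bigr),$$
because both sides are periodic, have the same principal parts, and tend to zero as $\Im t\to\pm\infty$. Summing over the coefficients of $Z$ and taking imaginary parts, we get
$$\Gamma_N(t):=-\frac1N\sum_{k=0}^{N-1}Y(t_k)\cot\frac{t-t_k}2=X(t)-Y(t)\cot\frac{Nt}2 .$$
Consider the rational curves
$$\gamma_p(t):=-\frac2N\sum_{j=0}^{p-1}\sum_{k=0}^{N-1}\frac{Y(t_k)}{t-t_k-2\pi j}.$$
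As $\sum_kY(t_k)=0$, the inner sum is $O(|t-2\pi j|^{-2})$ for large $|t-2\pi j|$. By the partial fraction expansion of the cotangent, $\gamma_p-\Gamma_N\to0$ uniformly on $[\sqrt p,2\pi p-\sqrt p]$. Apply~\eqref{curves} to $\gamma_p$, divide by $p$, and let $p\to\infty$. Since $\Omega$ is Lipschitz, we obtain
$$\int_0^{2\pi}\Omega\Bigl(X(t)-Y(t)\cot\frac{Nt}2\Bigr)dt\le\sigma\,\frac{2\pi}N\sum_{k=0}^{N-1}|Y(t_k)|.$$
As $N\to\infty$, the curve $(t,Nt)$ equidistributes on the torus. Moreover, $\cot(s/2)$ has the Cauchy distribution when $s$ is uniform on $(0,2\pi)$. Approximating $\Omega(X(t)-Y(t)\cot(s/2))$ from below by continuous functions on the torus, we arrive at~\eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $f$ be a $\sigma$-minorant. It tends to zero at infinity, so $|f|$ attains its maximum over $\R^d$ at some point $x_0$. Put $u(z)=\log|f(x_0+z)/f(x_0)|$ and $a=L|x_0|-\log|f(x_0)|$. Then $u(0)=0$ and $u\le-\Omega_a$ on $\R^d$. By~\eqref{poisson} and Lemma~\ref{dual}, $\cN(\Omega_a)\le\sigma$. Hence $\lim_a\cN(\Omega_a)\le\varrho(\omega)$.

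The opposite inequality follows from~\eqref{lower}, which we now prove. Since $\Omega\le a+\Omega_a$, we may assume that $a=0$. After a dilation, $L+\sigma=1$. In particular, $\Omega(x)\le|x|$.

Take $u\le\tau|y|$ from Lemma~\ref{dual} and $g_0$ from (OT). Fix $\chi\in C_c^\infty(B)$ equal to one near $0$. Solve $\bar\partial v=g_0\bar\partial\chi$ by (H) with $\varphi=2u+2d\log|z|$. Near $0$ the function $v$ is holomorphic and $e^{-\varphi}$ is not integrable, so $v(0)=0$. Thus $g=\chi g_0-v$ is entire, $g(0)=1$, and
$$\int|g|^2e^{-2u}(1+|z|)^{-2d-4}\le C_d.$$
The mean value inequality gives
$$|g(z)|\le C_d(1+|z|)^{d+2}\exp\sup_{|z'-z|\le1}u(z').$$
In particular, $\widehat g$ is supported in $\{|\xi|\le\tau\}$. For $x\in\R^d$ and $|z'-x|\le1$,
$$\cP\Omega(z')\ge\Omega(x)-\frac1\pi\int_\R\frac{\min(\Omega(x),1+|s|)}{1+s^2}ds\ge\Omega(x)-C-\log(1+|x|).$$
By~\eqref{poisson}, therefore, $|g(x)|\le C_d(1+|x|)^{d+3}\omega(x)$.

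Fix a Schwartz function $\kappa$ with $\kappa(0)=1$ and spectrum in the unit ball, and let $\varepsilon=\sigma-\tau\le1$. Then $|\kappa(\varepsilon x)|\le C_d\,\varepsilon^{-d-3}(1+|x|)^{-d-3}$. Hence $f(x)=c_d\,\varepsilon^{d+3}g(x)\kappa(\varepsilon x)$ is a $\sigma$-minorant satisfying~\eqref{lower}. It is bandlimited and rapidly decreasing, so it belongs to the Schwartz class.
\end{proof}

\section{Sharp radial majorant theorem}

Define
$$S(\lambda):=\sup\{\cN(\Omega):\ \Omega\ge0\text{ is even and $1$-Lipschitz on }\R,\ J(\Omega)\le\lambda\}.$$
Since $\min(\Omega,(R-|x|)_+)$ increases to $\Omega$, we may restrict the supremum to compactly supported functions. Curves with one pole give $\cN(\Omega)\ge J(\Omega)/\pi$, so $S(\lambda)\ge\lambda/\pi$. The rest of Theorem~\ref{th1}(iii) comes from the next two lemmas.

\begin{lemma}\label{upper}
We have $S(\lambda)\le\lambda/\pi+C\sqrt\lambda$ for all $\lambda$. For small $\lambda$, with $\Lambda=\frac12\log(1/\lambda)$,
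$$S(\lambda)^2\le\frac\lambda{2\Lambda}\Bigl(1+C\frac{\log\Lambda}\Lambda\Bigr).$$
\end{lemma}

\begin{proof}
Let $\Omega\ge0$ be even, $1$-Lipschitz and compactly supported, with $J(\Omega)\le\lambda$. Let $0<\sigma<\cN(\Omega)$. We shall bound $\sigma$. Note that $\Omega(x)\le|x|$.

\smallskip
\textbf{Step 1. The extremal function.} Let $u$ be the supremum of the subharmonic minorants of $\phi=\sigma|y|-\cP\Omega$. One of them is $\sigma|y|-\max\Omega$. The function $\phi$ is uniformly continuous, and it is $1$-Lipschitz in $x$. Translating competitors shows that $u$ has the same two properties. So $u$ is subharmonic, and it is even in $x$ and in $y$. By Poisson modification, $u$ is harmonic off the contact set
$$E:=\{x\in\R:u(x)=-\Omega(x)\}.$$
Put $M=-u|_\R$. Then $\Omega\le M\le\max\Omega$ and $u=\sigma|y|-\cP M$.

Lemma~\ref{dual} gives $b:=M(0)>0$, so $0\notin E$. The set $E$ is not empty, since $u$ is nonconstant and bounded below. Let $x_0$ be its least positive point.

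For $s>0$, the function $u(x+i(2s-y))-u(x+iy)$ is subharmonic and bounded above in $\{y>s\}$, and it vanishes on the boundary. It is therefore nonpositive, which shows that $u$ is nondecreasing in $|y|$. Consequently $M''=u_{yy}\ge0$ on $\R\setminus E$. In particular,
\begin{equation}\label{b}
b\le M(x_0)=\Omega(x_0).
\end{equation}
On each of the two rays beyond the support of $\Omega$, the function $M\ge0$ is convex wherever it is positive. So it is convex there and, being bounded, monotone. Thus $M'\in L^1\cap L^\infty$.

\smallskip
\textbf{Step 2. The energy identity.} Let $\Theta$ be holomorphic in $\CC_+$ with $\Im\Theta=u+b$. It continues analytically near $0$, and we normalize it by $\Theta(0)=0$. We have $\Theta'=u_y+iu_x$, so $\Theta'(0)=0$, and $\Theta'-\sigma$ belongs to the Hardy space $H^2(\CC_+)$. Hence $\Theta$ is continuous up to $\R$, and $\Theta(z)=\sigma z+O(|z|^{1/2})$.

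The function $\nu:=\Re\Theta|_\R$ is odd, nondecreasing and locally absolutely continuous. The Riesz measure of $u$ is $d\nu/\pi$, and it is carried by $E$.

Put $H(z)=\Theta(z)/z$. This function is continuous on $\overline{\CC_+}\cup\{\infty\}$ and analytic near $0$, with $H(0)=0$ and $H(\infty)=\sigma$. On $\R$ we have
$$\Im H=\frac{b-M}x=:h,\qquad(\Re H)'=\frac{\nu'-\Re H}x,$$
and $h,h'\in L^2$. By~\eqref{green},
$$\iint_{\CC_+}|H'|^2=\int_\R\frac{M-b}{x^2}\,d\nu+\frac12\int_\R\frac{\Im H^2}x\,dx .$$
Cauchy's theorem for $H^2/z$ in large half-discs shows that the last integral equals $-\pi\sigma^2$. Since $M=\Omega$ on $E$, we conclude that
\begin{equation}\label{energy}
\frac\pi2\sigma^2\le\int_\R\frac\Omega{x^2}\,d\nu-\iint_{\CC_+}|H'|^2 .
\end{equation}

\smallskip
\textbf{Step 3. The first bound.} Put $I(r)=\frac1\pi\int_{|t|>r}\Omega(t)t^{-2}dt$ and $I=I(0)\le\lambda/\pi$. In this step we may assume that $\sigma\ge I$. We claim that
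\begin{equation}\label{ReH}
\Re H(x)\le\sigma-I(|x|)+C,\qquad x\in\R .
\end{equation}
For $|x|<x_0$ this holds because $\Re H(x)=0$.

Since $|\Im\Theta'|\le1$, we have $|\Theta''(z)|\le C/y$. Thus $|\Theta'(z)-\Theta'(ir)|\le C(1+\log(r/y))$ for $|x|\le r$ and $0<y\le r$. Integrating along the broken line $0,\ ir,\ x+ir,\ z$, we get $|H(\pm r)-H(ir)|\le C$. Also, $\Omega(t)\le|t|$ gives $\cP\Omega(ir)/r\ge I(r)-1$. So for $r\ge x_0$, by~\eqref{b},
$$\Re H(ir)=\frac{u(ir)+b}r\le\sigma-I(r)+2.$$
This proves~\eqref{ReH}.

Let $\psi=\Omega/x$. If $|\psi(t)|\le|\psi(x)|$, then $|\psi(x)-\psi(t)|\le2\min(\Omega(x),|x-t|)/|x|$. Integrating first in $t$, we find $\cE(\psi)\le CI$. By~\eqref{green} and~\eqref{ReH},
\begin{align*}
\int_\R\frac\Omega{x^2}\,d\nu&=\int_\R\psi\,(\Re H)'\,dx+\int_\R\frac\Omega{x^2}\Re H\,dx\\
&\le\iint_{\CC_+}|H'|^2+\frac14\cE(\psi)+\pi\Bigl((\sigma+C)I-\frac{I^2}2\Bigr).
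\end{align*}
Together with~\eqref{energy}, this gives $(\sigma-I)^2\le CI$, which is the first bound.

\smallskip
\textbf{Step 4. A uniform bound for $H$.} From now on $\lambda$ is small and $\delta=\sqrt\lambda=e^{-\Lambda}$. By Step~3, $\sigma\le C\delta$. If $m=\Omega(x)>0$, the convexity of $t^{-2}$ gives
\begin{equation}\label{tent}
\int_{x-m}^{x+m}\frac{\Omega(t)}{t^2}dt\ge\int_{x-m}^{x+m}\frac{m-|t-x|}{t^2}dt\ge\frac{m^2}{x^2}.
\end{equation}
Hence $\Omega(x)\le\delta|x|$, and $b\le\delta x_0$ by~\eqref{b}. As $M$ is bounded and convex on the components of $\R\setminus E$, we have $0\le M\le\delta|x|$ for $|x|\ge x_0$, and $b\le M\le b+\delta|x|$ for $|x|\le x_0$. So $|h|\le\delta$.

For $x\ge x_0$, Jensen's formula on the circle of radius $ex$ gives
$$\nu(x)\le\int_0^{ex}\frac{\nu(t)}tdt\le e\sigma x+\frac\pi2b\le C\delta x,$$
while $\nu=0$ on $[0,x_0]$. By the maximum principle,
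\begin{equation}\label{Hbound}
|H|\le C\delta\quad\text{in }\CC_+ .
\end{equation}

\smallskip
\textbf{Step 5. The length--area estimate.} We choose points $x_1,x_2,\dots$ inductively, writing $m_k=\Omega(x_k)$ and $U_k=(x_k-2m_k,x_k+2m_k)$. The point $x_k$ maximizes $\Omega$ outside $U_1\cup\dots\cup U_{k-1}$, and we stop if that maximum is zero. The $m_k$ do not increase, so the intervals $(x_k-m_k,x_k+m_k)$ are disjoint. By~\eqref{tent},
\begin{equation}\label{sum}
\sum_k m_k^2/x_k^2\le\lambda .
\end{equation}
If the process does not stop, then $m_k\to0$. In either case the $U_k$ cover $\{\Omega>0\}$. Each set $B_k=U_k\setminus\bigcup_{j<k}U_j$ is an interval, since the removed intervals are at least as long as $U_k$. On $B_k$ we have $\Omega\le m_k$ and $|x|\ge(1-2\delta)|x_k|$. With $q_k=\int_{B_k}d\nu$, it follows that
\begin{equation}\label{gain}
\int_{B_k}\frac\Omega{x^2}\,d\nu\le\alpha\,\frac{m_kq_k}{x_k^2},\qquad\alpha:=(1-2\delta)^{-2}.
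\end{equation}

Let $T_k$ be the set of $z\in\CC_+$ for which $\Re\Theta(z)$ lies in the interior of the interval $\nu(B_k)$. These sets are pairwise disjoint, because $\nu$ is monotone. Let
$$2m_k<r<r_k:=\frac{m_k}{\delta\Lambda^2}\le\frac{|x_k|}{\Lambda^2},$$
and let $A_r$ be the upper semicircle with center $x_k$ and radius $r$. Along $A_r$ the function $\Re\Theta$ passes from $\nu(x_k-r)$ to $\nu(x_k+r)$, so it takes every value in $\nu(B_k)$. Hence $\int_{A_r\cap T_k}|\Theta'|\,|dz|\ge q_k$. Since $zH'=\Theta'-H$, the bound~\eqref{Hbound} gives
$$\int_{A_r\cap T_k}|zH'|\,|dz|\ge p_k:=\bigl(q_k-Cm_k\Lambda^{-2}\bigr)_+ .$$
Apply the Cauchy--Schwarz inequality on $A_r$ and integrate in $r$. The result is
\begin{equation}\label{cost}
\iint_{T_k}|H'|^2\ge\beta\,\frac{p_k^2}{x_k^2},\qquad\beta:=\frac{\Lambda-\log(2\Lambda^2)}{\pi(1+\Lambda^{-2})^2}.
\end{equation}
Finally, $q_k\le p_k+Cm_k\Lambda^{-2}$ and $\alpha m_kp_k-\beta p_k^2\le\alpha^2m_k^2/(4\beta)$. Inserting~\eqref{gain} and~\eqref{cost} into~\eqref{energy} and using~\eqref{sum}, we get
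$$\frac\pi2\sigma^2\le\Bigl(\frac{\alpha^2}{4\beta}+\frac C{\Lambda^2}\Bigr)\lambda\le\frac{\pi\lambda}{4\Lambda}\Bigl(1+C\frac{\log\Lambda}\Lambda\Bigr).$$
This is the second bound.
\end{proof}

\begin{lemma}\label{sharp}
If $0<\sigma<1/10$, then $S\bigl(\sigma^2(2\log(1/\sigma)+26)\bigr)\ge\sigma$.
\end{lemma}

\begin{proof}
Put $\ell=\log(1/\sigma)$. Let $N$ be a large integer and $R=\sqrt N$. For $0<\tau\le\sigma$ define
$$m=\frac{2\ell\tau}\pi,\qquad W_\tau(x)=\sum_{k\in\mathbb Z,\ |k|\ge N}(m+\sigma-|x-k|)_+ .$$
Since $m+\sigma<1/2$, this function is $1$-Lipschitz, and $J(W_\tau)\le2(m+\sigma)^2/(N-1)$.

\smallskip
\textbf{Step 1. One train of tents.} Let $u$ be subharmonic, with $u\le\tau|y|$ and with $u\le-W_\tau$ on $\R$. Let $F=\mathbb Z+[-\sigma,\sigma]$ and
$$G(z)=\frac1\pi\log\bigl|w+\sqrt{w^2-1}\bigr|,\qquad w=\frac{\sin\pi z}{\sin\pi\sigma},$$
with the branch for which $G\ge0$. The function $G$ is continuous, vanishes on $F$, and is harmonic off $F$. As $G-|y|$ is bounded, the maximum principle gives $G\ge|y|$. On $\R$ we have $G\le\frac1\pi\log(2/\sin\pi\sigma)\le\ell/\pi$.

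Take a real $s$ with $|s|>N+R$, and let $Q=\{|x-s|\le R,\ |y|\le R\}$. The inequality
$$u-\tau G+m\le\frac m{R^2}\bigl((x-s)^2-y^2\bigr)+\frac{2m}RG$$
holds on $F\cap Q$, where the left side is nonpositive. It also holds on $\partial Q$, where the left side is at most $m$ and the right side is at least $m$. So it holds throughout $Q$. At the center it gives
$$u(s)\le-m+\Bigl(\tau+\frac{2m}R\Bigr)\frac\ell\pi=-\frac m2\Bigl(1-\frac{4\ell}{\pi R}\Bigr)=:-m'.$$
By~\eqref{poisson}, $u\le\tau|y|-\cP h$, where $h=m'$ on $\{|x|>N+R\}$ and $h=0$ elsewhere. As $K\to\infty$,
\begin{equation}\label{drop}
K\,\cP h(z/K)\to\vartheta\tau|y|\quad\text{locally uniformly},\qquad\vartheta:=\frac{2\ell}{\pi^2}\cdot\frac{1-4\ell/(\pi R)}{N+R}.
\end{equation}
The number $\vartheta$ lies in $(0,1)$ and does not depend on $\tau$.

\smallskip
\textbf{Step 2. Iteration.} Let $\Omega\ge0$ be bounded, even and $1$-Lipschitz, with $\cN(\Omega)>(1-\vartheta)\tau$. The function
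$$\Omega^K:=\max\bigl(\Omega,KW_\tau(\cdot/K)\bigr)$$
is again bounded, even and $1$-Lipschitz, and $J(\Omega^K)\le J(\Omega)+J(W_\tau)$. We claim that $\cN(\Omega^K)>\tau$ for some $K$. Otherwise, Lemma~\ref{dual} and Step~1 give subharmonic functions $u_K$ with $u_K(0)=0$ and
$$u_K(z)\le\tau|y|-\max\bigl(\cP\Omega(z),K\,\cP h(z/K)\bigr).$$
By~\eqref{drop}, (K) and Lemma~\ref{dual}, we get $\cN(\Omega)\le(1-\vartheta)\tau$, a contradiction.

Let $\tau_j=\sigma(1-\vartheta)^j$, and let $p$ be the least index with $\tau_p<\sigma^2$. Start with a bounded even $1$-Lipschitz function having $J=\pi\sigma^2$. For this function $\cN>\tau_p$. Applying the claim with $\tau=\tau_{p-1},\dots,\tau_0$, we reach a function with $\cN>\sigma$ and
$$J\le\pi\sigma^2+\frac2{N-1}\sum_{j<p}\Bigl(\frac{2\ell\tau_j}\pi+\sigma\Bigr)^2 .$$
Here $\sum\tau_j^2\le\sigma^2/(\vartheta(2-\vartheta))$, $\sum\tau_j\le\sigma/\vartheta$ and $p\le1+\ell/\vartheta$. Since $N\vartheta\to2\ell/\pi^2$ as $N\to\infty$, the upper limit of the right side is at most $\sigma^2(2\ell+5\pi+\pi^2)<\sigma^2(2\ell+26)$.
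\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\lambda=\sigma^2(2\log(1/\sigma)+26)$, then $\lambda/\sigma^2=\log(1/\lambda)+O(\log\log(1/\lambda))$ as $\sigma\to0$. So Lemmas~\ref{upper} and~\ref{sharp} prove (iii).

Under the hypotheses of (i), the even function $t\mapsto\Omega_a(te_1)$ has $\cN\le LS(\lambda)=\tau$. Theorem~\ref{th2} with $d=1$ gives a Schwartz $\sigma$-minorant $g$ of $\omega(te_1)$ with the required bound at $0$. Replacing $g$ by its even part does not change $g(0)$. Following Bergman~\cite{Ber}, we put $f(z)=g(\sqrt{z\cdot z})$. This function is entire, and $|f(z)|\le e^{\sigma|y|}$ by~\eqref{lift}. On $\R^d$ it equals $g(|x|)$, so it decreases rapidly and $|f|\le\omega$. This proves (i).

For (ii), choose a compactly supported even $1$-Lipschitz $V\ge0$ with $J(V)\le\lambda$ and $\cN(V)>\sigma/L$. Consider $\Omega(x)=LR\,V(|x|/R)$, which is $L$-Lipschitz and has $J(\Omega)\le\lambda L$. Suppose that for every $R$ there is a $\sigma$-minorant $f_R$ with $|f_R(0)|>\varepsilon$. The functions $u_R(\zeta)=(LR)^{-1}\log|f_R(R\zeta e_1)|$ satisfy $u_R\le(\sigma/L)|\Im\zeta|-\cP V$, and $u_R(0)\to0$ as $R\to\infty$. Then (K) and Lemma~\ref{dual} give $\cN(V)\le\sigma/L$, a contradiction.
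\end{proof}

\section{Majorants of positive critical bandwidth}

We work in the plane, with $e_\theta=(\cos\theta,\sin\theta)$. The coordinate vectors are still denoted by $e_1,e_2$. For $\Psi\in C_c^\infty(\R^2\setminus\{0\})$ put
$$\cD\Psi(\theta,p):=\int_\R\Delta\Psi(te_\theta+pe_\theta^\perp)\,dt,\qquad\Phi\Psi(\theta):=\int_\R\Psi(te_\theta)\frac{dt}{t^2}.$$
Polar coordinates, integration by parts and scaling give
\begin{equation}\label{D}
\cD\Psi(\theta,0)=(\Phi\Psi)''+\Phi\Psi,\qquad\cD\bigl[R\Psi(\cdot/R)\bigr](\theta,p)=\cD\Psi(\theta,p/R).
\end{equation}
The next lemma is a planar version of Cohen's condition on line integrals of the Hessian~\cite{Coh}. The fillers used afterwards follow his idea of making the integrals along lines through $0$ independent of the direction.

\begin{lemma}\label{radon}
If $\Psi\ge0$ and $\cD\Psi\le A$ everywhere, then $\cN(\Psi)\le A/\pi$.
\end{lemma}

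\begin{proof}
Let $U_\theta(\zeta)=\int\log|\zeta-p|\,\cD\Psi(\theta,p)\,dp$. This function is jointly continuous, and it is bounded because $\int\cD\Psi\,dp=\int\Delta\Psi=0$. The hypothesis says that $\pi A|\Im\zeta|-U_\theta(\zeta)$ is subharmonic. Hence
$$u(z)=\frac1{2\pi^2}\int_0^\pi\bigl(\pi A|y\cdot e_\theta^\perp|-U_\theta(z\cdot e_\theta^\perp)\bigr)d\theta$$
is psh, and $u\le A|y|/\pi+C$. For $w\in\R^2$ we have $\int_0^\pi\log|w\cdot e_\theta^\perp|\,d\theta=\pi\log(|w|/2)$. So on $\R^2$,
$$u(x)=-\frac1{2\pi}\int\log|x-x'|\,\Delta\Psi(x')\,dx'=-\Psi(x).$$
Now apply~\eqref{poisson} and Lemma~\ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By dilation, it suffices to achieve $0<\varrho(\omega)<\infty$. In Steps 1--4 we take $d=2$.

\smallskip
\textbf{Step 1. The bumps.} Fix $\beta\in C_c^\infty(B(e_2,1/2))$ with $0\le\beta\le1$ and $\beta=1$ on $B(e_2,1/4)$. For $n\ge1$ and $0<s\le1$ put
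$$\psi_n(x)=\frac1n\sum_{i=1}^n4^{-i}\beta(4^ix),\qquad\psi_{n,s}(x)=s\,\psi_n\Bigl(\frac{x-e_1}s\Bigr).$$
The summands of $\psi_n$ have disjoint supports, contained in $\{|x|<3/8,\ x_2>4^{-n}/2\}$. Therefore
$$|\nabla\psi_{n,s}|\le C/n,\qquad|\cD\psi_{n,s}|\le C,\qquad0\le\Phi\psi_{n,s}\le s^2 .$$
Also, $\Phi\psi_{n,s}$ is supported where $4^{-n-1}s<\tan\theta<s$, and $|(\Phi\psi_{n,s})''|\le C$ by~\eqref{D}.

\smallskip
\textbf{Step 2. Interlacing.} Fix $n$. For $1\le k\le K:=64^n$ put
$$s_k=4^{-(n+1)k},\qquad N_k=4^{-n}s_k^{-2},\qquad N=N_K,\qquad\Phi_k=\Phi\psi_{n,s_k}.$$
Each $N_k$ is an integer dividing $N$, and the $\Phi_k$ have disjoint supports. Hence
$$\varphi:=\frac1N\Bigl(4^{-n}-\sum_kN_k\Phi_k\Bigr)$$
satisfies $0\le\varphi\le4^{-n}$ and $|\varphi''|\le C$, and so $|\varphi'|\le C2^{-n}$. Fix $0\le\chi\in C_c^\infty(1/2,2)$ with $\int\chi(t)t^{-2}dt=1/2$. We call the function $te_\theta\mapsto\chi(t)\varphi(\theta)$, $t>0$, the \emph{filler}. Its image under $\Phi$ is $\varphi$, its image under $\cD$ is bounded by $C$, and its gradient is $O(2^{-n})$.

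Form a list as follows. For $j=1,\dots,N$, write down the filler, followed by those $\psi_{n,s_k}$ for which $N/N_k$ divides $j$. For any initial segment of this list, the images under $\Phi$ add up to
$$4^{-n}\frac jN+\sum_k\vartheta_k\Phi_k\qquad\text{with }0\le j\le N,\ |\vartheta_k|\le1 .$$
For the whole list they add up to the constant $4^{-n}$.

Concatenate the lists for $n=1,2,\dots$ into one sequence $\Psi_1,\Psi_2,\dots$. All its terms are supported in $\{1/2<|x|<2\}$, and $\|\nabla\Psi_j\|_\infty\to0$. By~\eqref{D} and the disjointness of the supports of the $\Phi_k$,
\begin{equation}\label{partial}
|\cD\Psi_j|\le C,\qquad\Bigl|\sum_{j=j_1}^{j_2}\cD\Psi_j(\theta,0)\Bigr|\le C\quad\text{for all }j_1,j_2,\theta .
\end{equation}
Let $R_0=1$. Choose $R_j\ge4R_{j-1}$ so large that
\begin{equation}\label{far}
|\cD\Psi_j(\theta,p)-\cD\Psi_j(\theta,0)|\le2^{-j}\quad\text{for }|p|\le2R_{j-1}/R_j ,
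\end{equation}
and that $\rho_j:=4^{-n}sR_j\ge j$ whenever $\Psi_j=\psi_{n,s}$. Define
$$\Omega(x):=\sum_{j\ge1}R_j\Psi_j(x/R_j).$$
The terms have disjoint supports. So $\Omega$ is smooth, and $\nabla\Omega\to0$ at infinity.

\smallskip
\textbf{Step 3. The critical bandwidth is finite.} Given $p$, let $j_0\ge1$ be the least index with $|p|\le2R_{j_0}$. Then $\cD\Psi_j(\theta,p/R_j)=0$ for $j<j_0$, and~\eqref{far} applies to $p/R_j$ for $j>j_0$. By~\eqref{D} and~\eqref{partial}, all partial sums of $\Omega$ satisfy the hypothesis of Lemma~\ref{radon} with the same $A$. Hence $\cN(\Omega)\le A/\pi$, and $\varrho(\omega)<\infty$ by Theorem~\ref{th2}.

\smallskip
\textbf{Step 4. The critical bandwidth is positive.} Suppose that $f$ is a $\sigma$-minorant with $\sigma=1/(72\pi)$. Let $\Psi_j=\psi_{n,s}$ and
$$v(z)=\frac1{sR_j}\log|f(R_je_1+sR_jz)|.$$
Then $v\le\sigma|y|$, and $v\le-\psi_n$ on $\R^2$. Fix a real $x_1$ with $|x_1|\le4^{-n}/8$. For $1\le i\le n$ we have $\psi_n(x_1,t)=4^{-i}/n$ on the interval $|t-4^{-i}|\le4^{-i}/8$. If $|\zeta|=4^{-n}$, then $|\zeta-t|\le3\cdot4^{-i}$ on that interval. So~\eqref{poisson} in the second variable gives
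$$v(x_1,\zeta)\le\Bigl(\sigma-\frac1{36\pi}\Bigr)|\Im\zeta|=-\sigma|\Im\zeta|\qquad\text{for }|\zeta|=4^{-n}.$$
By the Poisson inequality in the disc, $v(x_1,\zeta)\le-c4^{-n}$ for $|\zeta|\le4^{-n}/2$. In terms of $f$,
$$\log|f(x)|\le-c\rho_j\qquad\text{for }|x_1-R_j|\le\rho_j/8,\ |x_2|\le\rho_j/8 .$$

Since $\rho_j\to\infty$, any horizontal line crosses all but finitely many of these disjoint squares. Each square that it crosses contributes at least $c\,16^{-n}s^2$ to
$$\int_\R\frac{\log(1/|f(t,x_2)|)}{1+t^2}\,dt,$$
whose integrand is nonnegative. For large $n$, the $n$th list therefore contributes at least $c\,16^{-n}\sum_kN_ks_k^2=c$. So the integral diverges. A bounded function of exponential type with divergent logarithmic integral is zero. Thus $f$ vanishes on every horizontal line, a contradiction.

\smallskip
\textbf{Step 5. Higher dimensions.} Write $x=(x',x'')\in\R^2\times\R^{d-2}$ and use the function $\Omega(x')\chi_0(|x''|/|x'|)$, where $0\le\chi_0\le1$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. This function is smooth because $\Omega$ vanishes near $0$. Its gradient tends to zero because $\Omega(x')=o(|x'|)$. Projecting the curves in~\eqref{curves} to $\R^2$ shows that $\cN$ is still at most $A/\pi$. On each plane $x''=\mathrm{const}$ the function equals $\Omega(x')$ outside a compact set, so Step~4 applies on every such plane.
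\end{proof}

\section{Appendix}

Here we deduce Proposition~\ref{pr1} from Theorem~\ref{th3}. The functions $\cos\sqrt{z^2-r^2}$ are a classical tool in one variable, see~\cite{Koo2}.

\begin{proof}[Proof of Proposition~\ref{pr1}]
Dilating the weight of Theorem~\ref{th3}, we get a $1$-Lipschitz $\Omega$ with $0<\varrho(\omega)<\infty$. Put $r_k=\Omega(k)/4$ and
$$F(z)=1+\sum_{k\in\mathbb Z^d}\frac{\cos^2w_k(z)}{(1+|k|)^{d+1}},\qquad w_k(z)^2=(z-k)\cdot(z-k)-r_k^2 .$$
By~\eqref{lift} in $\CC^{d+1}$, we have $|\Im w_k|\le|y|+r_k$. We claim that
$$|\Im w_k|\le2|y|+\Omega(x)/2.$$
This is clear if $r_k\le|y|$. If $|x-k|<2r_k$, it holds because $r_k\le\Omega(x)/2$. In the remaining case, $|y|<r_k\le|x-k|/2$. Then $(\Re w_k)^2\ge\Re(w_k^2)\ge|x-k|^2/2$, so $|\Im w_k|=|(x-k)\cdot y|/|\Re w_k|\le\sqrt2\,|y|$.

Thus $F$ is entire and $|F(z)|\le Ce^{4|y|+\Omega(x)}$. On $\R^d$ all terms of the series are nonnegative. Keeping the constant term and the term with $k$ nearest to $x$, we get
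$$F(x)\ge c(1+|x|)^{-d-1}e^{\Omega(x)/2}.$$

Let $f$ be a bandlimited minorant of $\omega$, and let $\kappa$ be as in Section~3. Both $f\kappa$ and $Ff\kappa$ are bandlimited Schwartz functions. This gives the representation $F=\widehat{\varphi_1}/\widehat{\varphi_2}$.

Now let $\mu\ne0$ be supported in a ball of radius $\varepsilon$, which we may center at $0$. Suppose that $F\widehat\mu$ is polynomially bounded on $\R^d$. Then a small multiple of $\widehat\mu(x)^2\kappa(\varepsilon x)$ is a $3\varepsilon$-minorant of $\omega$. So $\varepsilon\ge\varrho(\omega)/3$, and a dilation of $F$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} A. Bergman, \emph{A remark on the Beurling--Malliavin theorem in several variables}, arXiv:2512.07271.

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

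\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. 187 (2018), 825--867.

\bibitem{Coh} A. Cohen, \emph{Fractal uncertainty in higher dimensions}, Ann. of Math. 202 (2025), 265--307.

\bibitem{HS} R. Han and W. Schlag, \emph{A higher-dimensional Bourgain--Dyatlov fractal uncertainty principle}, Anal. PDE 13 (2020), 813--863.

\bibitem{Hor68} L. H\"ormander, \emph{Convolution equations in convex domains}, Invent. Math. 4 (1968), 306--317.

\bibitem{HorB} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{JZ} L. Jin and R. Zhang, \emph{Fractal uncertainty principle with explicit exponent}, Math. Ann. 376 (2020), 1031--1057.

\bibitem{Kha92} B. N. Khabibullin, \emph{The least plurisuperharmonic majorant, and multipliers of entire functions.~I}, Siberian Math. J. 33 (1992), 144--148.

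\bibitem{Kha95} B. N. Khabibullin, \emph{Nonconstructive proofs of the Beurling--Malliavin theorem on the radius of completeness, and nonuniqueness theorems for entire functions}, Russian Acad. Sci. Izv. Math. 45 (1995), 125--149.

\bibitem{Koo2} P. Koosis, \emph{The Logarithmic Integral I, II}, Cambridge University Press, 1988, 1992.

\bibitem{KooL} P. Koosis, \emph{Le\c cons sur le th\'eor\`eme de Beurling et Malliavin}, Publications CRM, Montr\'eal, 1996.

\bibitem{KP} P. Koosis and H. L. Pedersen, \emph{Lower bounds on the values of an entire function of exponential type at certain integers, in terms of a least superharmonic majorant}, St. Petersburg Math. J. 10 (1999), 429--439.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{Pol} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part~1 (1991), 163--171.

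\bibitem{Vas} I. Vasilyev, \emph{The Beurling and Malliavin theorem in several dimensions}, Math. Ann. 391 (2025), 6057--6072; arXiv:2306.12397.

\bibitem{Wei} L. Wei, \emph{Radial Beurling--Malliavin multipliers: a characterization and sharp logarithmic criteria}, arXiv:2611.35593.

\end{thebibliography}

\end{document}
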